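\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\overline{v}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Travelling waves in a kinetic reaction-transport equation:\\ a short proof through the macroscopic density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bouin, Calvez and Nadin on the existence and the minimal speed of travelling waves for a kinetic equation of Fisher-KPP type. An explicit formula turns the wave equation into a monotone fixed point equation for the macroscopic density. One construction then yields the waves of all speeds, critical and supersonic speeds included. Slower waves are excluded by dividing the equation by the profile, averaging in space, and applying the Cauchy-Schwarz inequality. The proof uses no evolution problem, no subsolution, no complex analysis and no viscosity solutions. It also shows that no wave exists when the velocities are unbounded above.
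\end{abstract}

\section{Introduction}

The subject of this paper is the kinetic reaction-transport equation
\begin{equation}\label{eq:kin}
\partial_t g+v\partial_x g=\left(M(v)\rho_g-g\right)+r\rho_g\left(M(v)-g\right),\qquad (t,x,v)\in\R_+\times\R\times V,
\end{equation}
where $\rho_g=\int_V g\,dv$. It models a population whose members move in straight lines, draw a fresh velocity from the law $M$ at unit rate, and multiply logistically with rate $r>0$. Throughout, $V\subset\R$ is closed, $M\in\mathcal C^0(V)$ is nonnegative, and
\begin{equation}\label{eq:M}
\int_V M(v)\,dv=1,\qquad \int_V vM(v)\,dv=0 .
\end{equation}
We write $d\mu=M(v)\,dv$ and $\vb=\sup(\operatorname{supp}\mu)$, so that $\vb\le v_{\max}:=\sup V$.

In the parabolic scaling, \eqref{eq:kin} reduces to the Fisher-KPP equation \cite{Fisher,KPP}, whose wave speeds fill a half-line. The question is whether this remains true at the kinetic level.

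\begin{defi}\label{def:tw}
A travelling wave of speed $c\in\R$ is a function $f(x-ct,v)$ whose profile $f\in\mathcal C^0(\R\times V)$ satisfies, for all $v\in V$,
\begin{equation}\label{eq:limits}
0\le f(\cdot,v)\le M(v),\qquad f(-\infty,v)=M(v),\qquad f(+\infty,v)=0,
\end{equation}
and, for almost all $v\in V$, in the sense of distributions in $z$,
\begin{equation}\label{eq:wave}
(v-c)\partial_z f=\left(M(v)\rho_f-f\right)+r\rho_f\left(M(v)-f\right).
\end{equation}
\end{defi}

Schwetlick \cite{Schwetlick} obtained fronts for a related class of transport equations, with uniformly distributed velocities and a reaction depending on $\rho_g$ alone. For \eqref{eq:kin} itself, Cuesta, Hittmeir and Schmeiser \cite{CHS} constructed waves close to the diffusive regime.

The general result for compact $V$ is due to Bouin, Calvez and Nadin \cite[Theorem 1.2]{BCN}. There is $c^*\in(0,v_{\max})$ such that nonincreasing waves exist for all $c\in[c^*,v_{\max})$; and if $\inf_VM>0$, no wave has speed $c\in[0,c^*)$. Their proof rests on well-posedness and a comparison principle for \eqref{eq:kin}. For $c>c^*$ they trap a solution between a sub- and a supersolution, prove equicontinuity in $x$ and $v$, and let $t\to+\infty$. The critical wave comes from a further limit $c\searrow c^*$. For $c<c^*$ they find complex roots of the dispersion relation by Rouch\'e's theorem, and turn them into compactly supported subsolutions.

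Bouin and Caillerie \cite{BC} extended the theorem to higher dimensions and removed the hypothesis $\inf_VM>0$. Their construction of waves follows \cite{BCN}. The argument by Rouch\'e's theorem can fail in their setting, so they derive the minimality of $c^*$ from a Hamilton-Jacobi limit, which they prove by half-relaxed limits and perturbed test functions.

\medskip

Our purpose is to prove the theorem from the stationary equation \eqref{eq:wave} alone, with no tool beyond the Ascoli theorem and elementary integration theory. The results of \cite{BCN} on the Cauchy problem (spreading, stability, acceleration) are not discussed.

\subsection*{The range of speeds when the velocities are bounded.}

With $x_+=\max(x,0)$ and $1/0=+\infty$, set
\begin{equation}\label{eq:I}
I(\lambda;c)=\int_V\frac{1+r}{\left(1+\lambda(c-v)\right)_+}\,d\mu(v)\in(0,+\infty],\qquad \lambda\ge0,\quad c\in\R .
\end{equation}

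\begin{thm}\label{thm:main}
Let $V$ be compact. Then the speed
\begin{equation}\label{eq:cstar}
c^*=\min\left\{c\in\R:\ I(\lambda;c)=1\text{ for some }\lambda>0\right\}
\end{equation}
is well defined, and $0<c^*<\vb\le v_{\max}$. Moreover:
\begin{enumerate}
\item For every $c\ge c^*$ there is a travelling wave of speed $c$. Its profile is nonincreasing in $z$, and positive wherever $M(v)>0$.
\item There is no travelling wave, monotone or not, of speed $c<c^*$.
\end{enumerate}
\end{thm}

The equation $I(\lambda;c)=1$ is the dispersion relation of \cite{BCN}. Thus \eqref{eq:cstar} is their formula $c^*=\inf_\lambda c(\lambda)$, the infimum running over those $\lambda$ for which the relation has a solution $c(\lambda)$. The first item includes the supersonic waves whose existence is anticipated in \cite[Remark 1.4]{BCN}.

\subsection*{Regularity of the profiles.}

The next statement is not used in the proof of Theorem \ref{thm:main}. It shows that our waves are classical solutions, and that they are as smooth as $M$ permits.

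\begin{prop}\label{prop:smooth}
For every wave profile $f$ there is $u\in\mathcal C^\infty(\R^2)$ such that $f(\cdot,v)=M(v)u(\cdot,v)$ for almost all $v\in V$. For the waves constructed in Theorem \ref{thm:main}, this holds for all $v\in V$.
\end{prop}

\begin{rmq}
The definition in \cite{BCN} asks for $f\in\mathcal C^2(\R\times V)$, while the proof given there produces continuous profiles. By Proposition \ref{prop:smooth}, our profiles are $\mathcal C^2$ as soon as $M$ is. Some such condition is unavoidable: if $V$ is an interval, the same Proposition and \eqref{eq:limits} show that a $\mathcal C^2$ profile can exist only if $M\in\mathcal C^2(V)$.
\end{rmq}

\subsection*{Absence of waves when the velocities are unbounded.}

The argument that excludes slow waves does not need $V$ to be bounded. It therefore gives the following extension of \cite[Corollary 1.10]{BCN}.

\begin{cor}\label{cor:unbounded}
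If $\vb=+\infty$, there is no travelling wave of any speed.
\end{cor}

\subsection*{The method and its sources.}

We first solve \eqref{eq:wave} for $f$ in terms of $\rho_f$. An integration by parts makes the result visibly monotone in $\rho_f$, see \eqref{eq:U2}. This identity replaces the Cauchy theory, the comparison principle and the estimates in $v$, and leaves a scalar equation $\rho=T\rho$. Reductions of this kind are classical for epidemic waves \cite{Diekmann}.

We then work with the inequality $I(\lambda;c)\le1$ rather than with the dispersion relation. It provides a supersolution, the macroscopic counterpart of the one in \cite{BCN}. That a supersolution alone yields a wave, by adding a small source and recentring, is an idea of Weinberger \cite{Weinberger} and of Li, Weinberger and Lewis \cite{LWL}. Section \ref{sec:construction} is a variant of Yagisita's version of it \cite[Proposition 2]{Yagisita}, written out in full. For compactness we use a logarithmic Lipschitz bound, as in \cite[Lemma 3.9]{BCN}.

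Conversely, we show that the decay rate $\lambda$ of a wave satisfies $I(\lambda;c)\le 1$. For other nonlocal equations and for systems, such statements are usually obtained through Laplace transforms \cite{DK,CC}, or through Harnack inequalities and limits of rescaled profiles \cite{Girardin,CW}. Here a spatial average suffices, and we never need to know where $I(\cdot\,;c)$ attains its minimum or whether it is smooth there. We have not met this argument in the literature on travelling waves, although dividing by a positive solution and averaging is in the spirit of Donsker and Varadhan \cite{DV}.

Finally, $\rho=T\rho$ can be read as the fixed point equation of a smoothing transform, and $I\le1$ then corresponds to the criterion of Durrett and Liggett \cite{DL} and Liu \cite{Liu} for solutions that are Laplace transforms. None of the results quoted above is used in the proofs.

\section{Preliminary results}

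In this Section $c\in\R$ is fixed and $V$ may be unbounded. With $f=Mu$ and $\rho=\rho_f$, equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:ode}
(v-c)\partial_zu+(1+r\rho)u=(1+r)\rho ,
\end{equation}
together with $\rho=\int_Vu\,d\mu$. Let $X$ be the set of continuous functions $\rho:\R\to[0,1]$. For $\rho\in X$, $s\geq 0$ and $(z,v)\in\R^2$, put $S(s,z,v)=\int_0^s\rho(z+(c-v)\sigma)\,d\sigma$ and
\begin{align}
U[\rho](z,v)&=(1+r)\int_0^\infty\rho\left(z+(c-v)s\right)e^{-s-rS(s,z,v)}\,ds\label{eq:U1}\\
&=\frac{1+r}{r}\int_0^\infty e^{-s}\left(1-e^{-rS(s,z,v)}\right)ds .\label{eq:U2}
\end{align}
The second line follows from the first by integration by parts in $s$. By dominated convergence, $U[\rho]$ is continuous on $\R^2$. We also define
\[
T\rho(z)=\int_VU[\rho](z,v)\,d\mu(v),\qquad \theta(\ell)=\frac{(1+r)\ell}{1+r\ell}.
\]
Note that $\theta(\ell)\ge\ell$ on $[0,1]$, with equality only at $0$ and $1$.

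\begin{lem}[Properties of $U$ and $T$]\label{lem:U}
Let $\rho\in X$.
\begin{enumerate}[(a)]
\item $U$ and $T$ preserve order, commute with translations in $z$, and are continuous along pointwise convergent sequences in $X$.
\item $0\le U[\rho]\le1$ and $T\rho\in X$. If $\rho$ tends to $\ell$ at $+\infty$ or at $-\infty$, then $U[\rho](\cdot,v)$ and $T\rho$ tend to $\theta(\ell)$ there.
\item $T(\kappa\rho)\ge\kappa\,T\rho$ for $0\le\kappa\le1$.
\item For all $(z,v)$,
\[
\int_0^\infty e^{-(1+r)s}\rho(z+(c-v)s)\,ds\le\frac{U[\rho](z,v)}{1+r}\le\int_0^\infty e^{-s}\rho(z+(c-v)s)\,ds .
\]
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:U}]
Item (a) follows from \eqref{eq:U2} and dominated convergence. Item (b) follows from (a), because $U[\ell]=\theta(\ell)$ for constants $\ell\in[0,1]$. Items (c) and (d) follow from \eqref{eq:U1}, using $\kappa S\le S$ and $0\le S\le s$ respectively.
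\end{proof}

\begin{lem}[Scalar formulation]\label{lem:scalar}
If $\rho\in X$ satisfies
\begin{equation}\label{eq:fixed}
\rho=T\rho,\qquad\rho(-\infty)=1,\qquad\rho(+\infty)=0,
\end{equation}
then $u=U[\rho]$ solves \eqref{eq:ode} for every $v$, and $f=Mu$ is a wave profile of speed $c$. Conversely, if $f$ is a wave profile of speed $c$, then $\rho_f\in X$ satisfies \eqref{eq:fixed}, and $f=MU[\rho_f]$ for almost all $v$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:scalar}]
For any $\rho\in X$ and any $v$, the function $U[\rho](\cdot,v)$ is the only bounded solution of \eqref{eq:ode}. Indeed, for $v=c$ it equals $\theta(\rho)$. For $a=c-v\ne0$, let $P'=1+r\rho$. The substitution $y=z+as$ in \eqref{eq:U1} gives
\[
U[\rho](z,v)=\frac{1+r}{a}\,e^{P(z)/a}\int_z^{\operatorname{sign}(a)\infty}\rho(y)\,e^{-P(y)/a}\,dy,
\]
which solves \eqref{eq:ode}, whereas the solution $e^{P/a}$ of the homogeneous equation is unbounded.

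The first claim now follows from Lemma \ref{lem:U}(b). For the converse, $\rho_f$ lies in $X$ and has the required limits by dominated convergence. For $\mu$-almost all $v$, the function $f(\cdot,v)/M(v)$ is a bounded solution of \eqref{eq:ode}, so it equals $U[\rho_f](\cdot,v)$. Integrating against $\mu$ gives $\rho_f=T\rho_f$.
\end{proof}

\section{Existence and non-existence of travelling waves}

Let $\A$ be the set of $c\in\R$ such that $I(\lambda;c)\le1$ for some $\lambda\ge0$. Since $I(0;c)=1+r$, such a $\lambda$ is necessarily positive.

\subsection{The dispersion relation.}

\begin{lem}\label{lem:speeds}
If $V$ is compact, then $\A=[c^*,+\infty)$, where $c^*$ is given by \eqref{eq:cstar}, and $0<c^*<\vb$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:speeds}]
If $I(\lambda;c)\le1$, Jensen's inequality and \eqref{eq:M} give $1+\lambda c\ge1+r$. Hence $\A\subset(0,+\infty)$. Since $\mu(\{\vb\})=0$, dominated convergence gives
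\[
I\Big(\lambda;\vb-\frac1{2\lambda}\Big)=\int_V\frac{1+r}{\frac12+\lambda(\vb-v)}\,d\mu(v)\xrightarrow[\lambda\to+\infty]{}0 ,
\]
so $c^*:=\inf\A<\vb$. Take $c_n\to c^*$ and $\lambda_n$ with $I(\lambda_n;c_n)\le1$. Finiteness of $I$ forces $\lambda_n(\vb-c_n)\le1$, so a subsequence of $(\lambda_n)$ converges, and Fatou's lemma gives $c^*\in\A$. In particular $c^*>0$. As $I$ is nonincreasing in $c$, we get $\A=[c^*,+\infty)$.

Lastly, let $I(\lambda;c)\le1$. On $[0,\lambda]$ the integrand in \eqref{eq:I} is dominated by the sum of its values at $0$ and at $\lambda$. Thus $I(\cdot\,;c)$ is continuous on $[0,\lambda]$ and takes the value $1$ there. This proves \eqref{eq:cstar}.
\end{proof}

\subsection{Construction of the waves for all $c\ge c^*$.}\label{sec:construction}

\begin{prop}\label{prop:existence}
If $I(\lambda;c)\le1$, then \eqref{eq:fixed} has a positive nonincreasing solution $\rho\in X$.
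\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:existence}]
{\bf \# Step 1: A supersolution.} Let
\[
K=\left\{\rho\in X:\ e^{-\lambda h}\rho\le\rho(\cdot+h)\le\rho\ \text{ for all }h\ge0\right\}.
\]
This set is convex and translation invariant, and $T(K)\subset K$ by Lemma \ref{lem:U}(a)--(c). Its elements are $\lambda$-Lipschitz, so it is compact for locally uniform convergence. It contains $\psi(z)=\min(1,e^{-\lambda z})$. Lemma \ref{lem:U}(d) gives $T\psi(z)\le I(\lambda;c)e^{-\lambda z}\le e^{-\lambda z}$. Since also $T\psi\le1$, we have $T\psi\le\psi$.

\medskip

\noindent{\bf \# Step 2: Adding a source.} For $0<\eps<1$, the map $\rho\mapsto(1-\eps)T\rho+\eps\psi$ sends $K$ to $K$, preserves order, and sends $\psi$ below itself. Its iterates starting from $\psi$ therefore decrease to some $\rho_\eps\in K$ with
\[
\rho_\eps=(1-\eps)T\rho_\eps+\eps\psi,\qquad\rho_\eps\le\psi .
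\]
In particular $\rho_\eps(+\infty)=0$. The limit $\ell=\rho_\eps(-\infty)$ satisfies $\ell=(1-\eps)\theta(\ell)+\eps\ge(1-\eps)\ell+\eps$, so $\ell=1$.

\medskip

\noindent{\bf \# Step 3: Removing the source.} By Step 2, some translate $\tilde\rho_\eps\in K$ of $\rho_\eps$ satisfies $\tilde\rho_\eps(0)=\frac12$ and $|\tilde\rho_\eps-T\tilde\rho_\eps|\le\eps$. Along a sequence $\eps\to0$, these functions converge to some $\rho\in K$ with $\rho=T\rho$ and $\rho(0)=\frac12$. By the definition of $K$, $\rho$ is positive and nonincreasing. Its limits $\rho(-\infty)\ge\frac12\ge\rho(+\infty)$ are fixed points of $\theta$, so they equal $1$ and $0$.
\end{proof}

\subsection{Non-existence of waves for $c<c^*$.}

\begin{prop}\label{prop:necessary}
Let $c<\vb\le+\infty$. If \eqref{eq:fixed} has a solution $\rho\in X$, then $c\in\A$.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:necessary}]
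After a translation, $\rho\ge\frac12$ on $(-\infty,0]$. Let $u=U[\rho]$.

\medskip

\noindent{\bf \# Step 1: The decay rate of $\rho$ is finite.} Choose $\delta>0$ with $m=\mu(\{v>c+\delta\})>0$. If $v>c+\delta$, $z\ge0$ and $s\ge z/\delta$, then $z+(c-v)s\le0$. For such $v$ and $z$, Lemma \ref{lem:U}(d) thus gives $u(z,v)\ge\frac12e^{-(1+r)z/\delta}$. Hence $\rho(z)\ge\frac m2e^{-(1+r)z/\delta}$ for $z\ge0$. So $\rho$ and $u$ are positive everywhere, and
\[
\lambda:=\limsup_{z\to+\infty}\frac{-\log\rho(z)}{z}\in[0,+\infty).
\]
Fix a sequence $L_n\ge n$ along which this upper limit is reached.

\medskip

\noindent{\bf \# Step 2: Almost every velocity has the same rate.} We claim that
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac{-\log u(L_n,v)}{L_n}=\lambda\qquad\text{for $\mu$-almost all }v .
\end{equation}
For every $\lambda'>\lambda$ there is $\kappa>0$ such that $\rho(z)\ge\kappa e^{-\lambda'|z|}$ on $\R$. By Lemma \ref{lem:U}(d), $u(z,v)\ge\kappa(v)e^{-\lambda'|z|}$ with $\kappa(v)>0$. So the upper limit in \eqref{eq:rate} is at most $\lambda$.

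On the other hand, $\int_V (u/\rho)\,d\mu=1$ for all $z$, so $\sum_nn^{-2}u(L_n,v)/\rho(L_n)$ is $\mu$-integrable. For $\mu$-almost all $v$ we therefore have $u(L_n,v)\le C(v)\,n^2\rho(L_n)$ for all $n$. As $L_n\ge n$, the lower limit in \eqref{eq:rate} is at least $\lambda$.

\medskip

\noindent{\bf \# Step 3: Averaging.} Let $\langle\cdot\rangle_n$ denote the mean over $z\in[0,L_n]$. Divide \eqref{eq:ode} by $u$ and take the mean. By \eqref{eq:rate} and $\rho(+\infty)=0$, for $\mu$-almost all $v$,
\[
(1+r)\Big\langle\frac\rho u\Big\rangle_n=1+r\langle\rho\rangle_n+(v-c)\,\frac{\log u(L_n,v)-\log u(0,v)}{L_n}\xrightarrow[n\to\infty]{}1+\lambda(c-v).
\]
The Cauchy-Schwarz inequality gives $\langle u/\rho\rangle_n\,\langle\rho/u\rangle_n\ge1$. Consequently
\[
\int_V\Big\langle\frac\rho u\Big\rangle_n^{-1}d\mu\le\int_V\Big\langle\frac u\rho\Big\rangle_n d\mu=1 .
\]
The integrand on the left converges $\mu$-almost everywhere, in $[0,+\infty]$, to the integrand in \eqref{eq:I}. Fatou's lemma yields $I(\lambda;c)\le1$.
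\end{proof}

\subsection{Proof of the main results.}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The claims about $c^*$ are contained in Lemma \ref{lem:speeds}. If $c\ge c^*$, take $\rho$ from Proposition \ref{prop:existence}. Then $f=MU[\rho]$ is a wave profile by Lemma \ref{lem:scalar}, and $U[\rho]$ is nonincreasing in $z$ and positive by Lemma \ref{lem:U}(a) and (d). If $c<c^*$, then $c<\vb$ and $c\notin\A$, so Lemma \ref{lem:scalar} and Proposition \ref{prop:necessary} exclude a wave of speed $c$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:unbounded}]
If $\vb=+\infty$, then $I(\lambda;c)=+\infty$ for all $\lambda>0$ and all $c$, so $\A$ is empty. Lemma \ref{lem:scalar} and Proposition \ref{prop:necessary} now exclude every speed.
\end{proof}

\section*{Appendix}

It remains to prove the regularity statement. We separate the velocities close to $c$ from the others, as in the proof of velocity averaging lemmas \cite{GLPS}.

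\begin{proof}[\bf Proof of Proposition \ref{prop:smooth}]
By Lemma \ref{lem:scalar}, it suffices to show that $u=U[\rho]$ is smooth when $\rho\in X$ and $\rho=T\rho$. Let $\|\cdot\|_k$ be the norm of the algebra $W^{k,\infty}(\R)$ in the variable $z$, and let $\Delta_hw=w(\cdot+h)-w$. Assume that $\|\rho\|_k<\infty$, which is true for $k=0$. The constants $C$ below depend only on $k$, $r$ and $\|\rho\|_k$.

For $0\le t\le1$, the function $S_t=S+t\Delta_hS$ is nonnegative and $\|S_t\|_k\le s\|\rho\|_k$. The chain rule gives $\|e^{-rS_t}\|_k\le C(1+s)^k$. Moreover,
\[
\Delta_he^{-rS}=-r\,\Delta_hS\int_0^1e^{-rS_t}\,dt,\qquad\|\Delta_hS\|_k\le s\|\Delta_h\rho\|_k .
\]
Inserting these bounds in \eqref{eq:U2}, we find
\[
\|u(\cdot,v)\|_k\le C,\qquad\|\Delta_hu(\cdot,v)\|_k\le C\|\Delta_h\rho\|_k .
\]
For $v\neq c$, equation \eqref{eq:ode} then gives $\|\partial_zu(\cdot,v)\|_k\le C/|v-c|$, hence also $\|\Delta_hu(\cdot,v)\|_k\le C|h|/|v-c|$. In $\Delta_h\rho=\int_V\Delta_hu\,d\mu$, use the first bound on $\Delta_hu$ where $|v-c|<\delta$, and the second elsewhere:
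\[
\|\Delta_h\rho\|_k\le C\mu\left(\{|v-c|<\delta\}\right)\|\Delta_h\rho\|_k+\frac{C|h|}\delta .
\]
Since $\mu(\{c\})=0$, we can choose $\delta$ with $C\mu(\{|v-c|<\delta\})\le\frac12$. Then $\|\Delta_h\rho\|_k\le2C|h|/\delta$ for all $h$, so $\|\rho\|_{k+1}<\infty$.

By induction, $\rho$ has bounded derivatives of all orders. Each derivative in $(z,v)$ of the integrand in \eqref{eq:U2} is thus bounded by $e^{-s}$ times a polynomial in $s$, and $u\in\mathcal C^\infty(\R^2)$.
\end{proof}

\end{document}
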